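\documentclass[letterpaper,prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Fourier spectrum and long-range coherence of the bound state soliton gas of modulational instability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stationary stage of the noise-induced modulational instability (MI) is modelled by a bound state soliton gas with the Weyl distribution of eigenvalues. The Fourier spectrum and the correlation functions of this gas have been known from simulations only. We study them analytically. We prove that the tail of the spectrum is a stretched exponential, $\ln S(k)\sim-3(\xi_*|k|)^{2/3}$, where $\xi_*$ locates the nearest complex pole of the rogue wave of infinite order. We also prove that the gas is mixing in space and in time, so that no trace of the plane wave survives. Coherence is nevertheless lost slowly: in an averaged sense $S(k)$ diverges at least as $|k|^{-1/2}$ at small $k$, and the spectrum of the intensity is singular at the edge of the MI band.
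\end{abstract}

\maketitle

The focusing one-dimensional nonlinear Schr\"odinger equation (1D-NLSE) governs wave envelopes in optical fibers and on deep water, and it is solvable by the inverse scattering transform (IST)~\cite{ZS}. The statistics of its random solutions is the subject of {\it integrable turbulence}~\cite{Z09}. The basic example is a plane wave destroyed by the {\it modulational instability} (MI) of a weak noise.

Simulations of this process reach a stationary state with Gaussian single-point statistics~\cite{AZ}. Its Fourier spectrum looks exponential at large wave numbers. At small ones it has a ``quasi-condensate'' peak, fitted by $|k|^{-\alpha}$ with $\alpha\approx2/3$. The autocorrelation $g^{(2)}$ of the intensity oscillates, as optical experiments confirm~\cite{Kraych}. Gelash {\it et al.}~\cite{Gelash} found numerically that these properties are reproduced by a bound state soliton gas with random phases and the Weyl distribution of IST eigenvalues.

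El and Tovbis~\cite{ET} identified this gas as a {\it soliton condensate}, a limit of finite-gap solutions. Its mean densities and fluxes~\cite{TW} and its kurtosis~\cite{Koch,Congy24} have since been computed. Congy and El~\cite{CE} obtained the intensity distribution of more general bound state gases, taking the Gaussian law of the Weyl gas as an input. These are single-point results, and Ref.~\cite{CE} names the correlation function and the Fourier spectrum as the next problem. Generalized hydrodynamics describes correlations of conserved densities on the ballistic scale~\cite{Charnay}, which does not give the spectrum of the field.

In this paper we determine the exact large-$k$ decay law of the spectra of the field and of the intensity. We also prove that correlations decay and that the quasi-condensate peak is present.

\medskip

We write the 1D-NLSE as
\begin{equation}\label{NLS}
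i\psi_t+\tfrac12\psi_{xx}+|\psi|^2\psi=0 .
\end{equation}
As in~\cite{ET}, the gas is defined through finite-gap solutions. Each Bohr--Sommerfeld eigenvalue used in~\cite{Gelash} is opened into a narrow band,
\begin{equation}\label{bands}
i[\beta_l-\delta_N,\beta_l],\qquad \beta_l=\sqrt{1-(l-1)^2/N^2},\qquad l=1,\dots,N,
\end{equation}
with $0<\delta_N\le N^{-3}$ and $\ln\delta_N=o(N)$, which is the condensate scaling. Let $P_N$ be the monic polynomial whose roots are the band ends and their conjugates. Consider the vectors $n(\lambda)=f(\lambda)/\sqrt{P_N(\lambda)}$, where $f$ is a polynomial with coefficients in $\mathbb R^3$, $f\cdot f=P_N$ and $n(\infty)=e_3$. They form a torus, on which the commuting flows
\begin{equation}\label{flows}
D_jn=(\lambda^jn)_+\times n,\qquad j\ge0,
\end{equation}
act by translations~\cite{FG}. Here $(\cdot)_+$ is the polynomial part at infinity. Put $\hat v=-\frac i2v\cdot\sigma$, with $\sigma$ the Pauli matrices, so that commutators correspond to vector products. The field is read off from
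\begin{equation}\label{ZSmat}
2(\lambda\hat n)_+=\begin{pmatrix}-i\lambda&\psi\\-\bar\psi&i\lambda\end{pmatrix}.
\end{equation}
It solves Eq.~\eqref{NLS} with $\partial_x=2D_1$ and $\partial_t=2D_2$, while $D_0$ rotates its phase. Random phases mean the uniform measure on the torus.

We show below that these random fields converge in law as $N\to\infty$, together with their correlation functions. We call the limit the {\it Weyl gas} and define its spectra by
\begin{equation}
g^{(1)}(x)=\av{\psi(x)\bar\psi(0)}=\int S(k)e^{ikx}dk,\qquad
g^{(2)}(x)=\av{|\psi(x)|^2|\psi(0)|^2}=1+\int S_I(k)e^{ikx}dk .
\end{equation}
Let $F$ be the regular solution of the following form of the third Painlev\'e equation:
\begin{equation}\label{PIII}
(\xi F')'=2\cosh F,\qquad F=2\xi+\tfrac49\xi^3+\tfrac{28}{225}\xi^5+\dots
\end{equation}
Let $\xi_*>0$ be the point where $F$ blows up. Replacing $2\cosh F$ by $e^F$ and by $2e^F$ gives $-2\ln(1-\xi/2)\le F\le-2\ln(1-\xi)$, so $1\le\xi_*\le2$. The first Taylor coefficients suggest $\xi_*\approx1.45$; this estimate is not used below. Our results are the following.

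\smallskip
{\it (i) The Weyl gas is mixing in $x$ and in $t$. The spectra $S$ and $S_I$ are even integrable functions, so that $g^{(1)}\to0$ and $g^{(2)}\to1$ at large distances. Moreover $\int k^{-2}S_I\,dk=1/2$, and $\int_0^L(|\psi|^2-1)dx$ converges in law, without normalization, to a standard Gaussian variable as $L\to\infty$.}

\smallskip
{\it (ii) The spectra have the stretched exponential tail
\begin{equation}\label{UV}
\lim_{|k|\to\infty}\frac{\ln S(k)}{|k|^{2/3}}=\lim_{|k|\to\infty}\frac{\ln S_I(k)}{|k|^{2/3}}=-3\,\xi_*^{2/3}.
\end{equation}}

{\it (iii) There is $c>0$ such that
\begin{equation}\label{IR}
\int\frac{S(k)\,dk}{(1+|k|/\epsilon)^{3/4}}\ge c\,\epsilon^{1/2}\qquad\text{for all }0<\epsilon\le1 .
\end{equation}
In particular $\limsup_{k\to0}|k|^{1/2}S(k)>0$, and $g^{(1)}$ is not square integrable. At the edge $|k|=2$ of the MI band, $S_I$ is not H\"older continuous of any order above $1/2$. Hence $g^{(2)}-1$ is not $O(|x|^{-a})$ for any $a>3/2$.}

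\smallskip
The proofs use a representation of the gas by a Brownian motion, which we derive first. It combines the dressing method with a Loewner evolution that carries a group-valued diffusion, as in~\cite{BGLW}, run in the reverse direction, as in~\cite{Sheffield}. This representation, the existence of the limit and the single-point law are tools here, and we claim no priority for them. The contribution of the paper is (i)--(iii). Below, $C$ and $c$ denote positive constants that may change from line to line.

\medskip

We begin with the dressing. Let $G(\lambda)$ be a $2\times2$ matrix holomorphic near $\lambda=\infty$, unitary for real $\lambda$, with $\det G=1$ and $G(\infty)=1$. Let $h(\lambda)$ be meromorphic at infinity and real for real $\lambda$. Then there is a unique entire matrix $U$ such that
\begin{equation}\label{RH}
G^h=U\,G\,e^{-h\hat e_3}=1+O(1/\lambda).
\end{equation}
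This is the usual vanishing lemma~\cite{Zhou}. The Riemann--Hilbert problem \eqref{RH} has index zero. If an entire row $w$ satisfies $wGe^{-h\hat e_3}=O(1/\lambda)$, then $w(\lambda)w(\bar\lambda)^\dagger$ is entire and decays, so $w=0$.

By uniqueness, $(G^h)^{h'}=G^{h+h'}$. With $\hat n=G\hat e_3G^{-1}$, the infinitesimal action is $\delta G=(h\hat n)_+G-hG\hat e_3$. Thus $h=\lambda^j+O(1/\lambda)$ generates the flow $D_j$ on $n$.

Now let $B_s$ be a Brownian motion in $\mathbb R^3$ whose components have variance $s/2$. Define $G_s$ by the Stratonovich equation
\begin{equation}\label{SDE}
dG-\frac{ds}{2\lambda}\,\partial_\lambda G=\frac1\lambda\circ d\hat B\,G,\qquad G_0=1 .
\end{equation}
This is a linear equation along each characteristic $\lambda_u=\sqrt{\lambda^2+s-u}$, $0\le u\le s$, and $p=\sqrt{\lambda^2+s}$ is constant along characteristics. Hence $G_s$ is holomorphic outside $[-i\sqrt s,i\sqrt s]$, and $G_s=1+\hat B_s/\lambda+\dots$

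Take for $h$ a real polynomial in $p$. Write $U=U_0V$ with $V=1+\lambda V_1+\lambda^2V_2+\dots$ and $V_1=\hat\gamma$. Let $R\in SO(3)$ be the rotation given by conjugation with $U_0$. We claim that {\it $G^h$ solves Eq.~\eqref{SDE} with $B$ replaced by the It\^o integral}
\begin{equation}\label{key}
B^h_s=\int_0^sR_u\,dB_u .
\end{equation}

The factors in \eqref{RH} are smooth functions of $s$ and of the restriction of $G_s$ to a large circle, so the Stratonovich chain rule applies. Apply the operator on the left of \eqref{SDE} to $G^h$, noting that it annihilates $h$, and multiply on the right by $(G^h)^{-1}$. The result has at most a simple pole at $\lambda=0$, is holomorphic elsewhere, and vanishes at infinity. By Liouville's theorem it equals $\lambda^{-1}\circ d\hat B^h$, where $\hat B^h$ is the coefficient of $1/\lambda$ in $G^h$. The residue and the regular part of this identity read
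\begin{equation}\label{dU}
dB^h=R\circ dB-\tfrac12R\gamma\,ds,\qquad
U_0^{-1}\circ dU=\frac{[\circ\, d\hat B,V]}{\lambda}+\frac{\partial_\lambda V-V_1V}{2\lambda}\,ds .
\end{equation}
In It\^o form, the second equation gives, for a fixed vector $v$,
\begin{equation}\label{dV}
d(Rv)=R\big((dB\times\gamma)\times v\big)+RQ_2v\,ds,\qquad
dV_j=[d\hat B,V_{j+1}]-[d\hat B,V_1]V_j+Q_{j+2}\,ds .
\end{equation}
Here $Q_j$ is a polynomial in the entries of $V_1,V_2,\dots$, homogeneous of weight $j$ when $V_i$ has weight $i$. The It\^o correction to $R\circ dB$ is therefore $\frac14R\sum_a(e_a\times\gamma)\times e_a\,ds=\frac12R\gamma\,ds$. It cancels the drift in \eqref{dU}, which proves \eqref{key}.

By L\'evy's theorem $B^h$ has the law of $B$, so the maps $B\mapsto B^h$ form a measure-preserving group. We denote by $T_x$ the map with $h=2xp$, and by $U_s(x,\lambda)$ and $R_s(x)$ its factors. The matrix $U_s(x,\lambda)$ is the transfer matrix of \eqref{ZSmat} from $0$ to $x$. Write $B_s\circ T_x=(B^1,B^2,W)$. Expanding $n$ and $\partial_xG$ to order $1/\lambda$ gives
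\begin{equation}\label{psiW}
\psi=B^1-iB^2,\qquad \partial_xW=|\psi|^2-s .
\end{equation}
At $s=1$ we obtain a random solution of \eqref{NLS} whose law is invariant under all the flows \eqref{flows}. It is Gaussian at each point, and \eqref{key} gives $\psi_x=-2\int_0^1\psi\,dW$. Hence $\av{|\psi_x|^2}=1$ and $\av{|\psi|^4}=2$, in agreement with the energies measured in~\cite{Gelash}.

We shall need a moment bound. For a unit vector $w$, It\^o's formula along a characteristic gives $d\ln|Gw|^2=b\,m\cdot dB+\frac12b^2du$, where $b=\im(1/\lambda_u)$ and $m$ is a real unit vector. Thus $\ln|Gw|^2$ is Gaussian, and
\begin{equation}\label{momG}
\av{\|G_s(\lambda)\|^\alpha}\le2^\alpha\exp\Big[\alpha^2\int_0^s\big(\im\lambda_u^{-1}\big)^2du\Big],\qquad\alpha\ge1 .
\end{equation}

\medskip

We now show that {\it the solution built from $G_1$ is the limit of the finite-gap ensembles}. The idea, that all averages reduce to determinants of mean fluxes, comes from~\cite{BBS}. We prove the version that we need.

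In both ensembles $\hat n=G\hat e_3G^{-1}$ for a frame that obeys $D_jG=(\lambda^j\hat n)_+G-q_jG\hat e_3$, with non-random $q_j=\lambda^j+O(1/\lambda)$. For \eqref{SDE}, $q_j$ is the real polynomial in $p$ with this expansion, that is, the Faber polynomial. On a torus, $G$ is the periodic factor of the Baker--Akhiezer function, and $dq_j$ is the second-kind differential on the curve $y^2=P_N$ that is odd in $y$ and has real periods~\cite{FG,Krichever}.

The generating function $D(\mu)=\sum_j\mu^{-j-1}D_j$ acts by $D(\mu)n(\lambda)=n(\mu)\times n(\lambda)/(\mu-\lambda)$. Let $\phi(\lambda)$ be the $\hat e_3$ component of $G^{-1}\partial_\lambda G$. Then $D_j\phi=n\cdot\partial_\lambda(\lambda^jn)_+-q_j'$, and summing over $j$ gives
\begin{equation}
K(\lambda,\mu)\equiv\frac{n(\lambda)\cdot n(\mu)}{(\lambda-\mu)^2}=\omega(\lambda,\mu)+D(\mu)\phi(\lambda),\qquad \omega=\sum_j\mu^{-j-1}q_j'(\lambda).
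\end{equation}
Every Jacobian determinant $\det[D_{j_b}\phi(\lambda_a)]$ is a divergence and has zero mean. Therefore
\begin{equation}\label{det}
\av{\det K(\lambda_a,\mu_b)}=\det\omega(\lambda_a,\mu_b).
\end{equation}
For \eqref{SDE}, the generating function of the Faber polynomials gives
\begin{equation}\label{omega}
\omega(\lambda,\mu)=p'(\lambda)p'(\mu)/[p(\lambda)-p(\mu)]^2 .
\end{equation}

The finite-gap kernels $\omega$ converge to \eqref{omega} with $s=1$. Indeed, $\im q_j$ is harmonic in the first quadrant and vanishes on the real axis. By the symmetry $\lambda\to-\bar\lambda$, for odd $j$ it vanishes on the bands and has zero normal derivative on the rest of the imaginary axis. For even $j$ these two conditions are exchanged. The maximum principle, with the barrier $\mathrm{Re}\,(\lambda+2)^{-1}$ for even $j$, gives $|\im(q_j-\lambda^j)|\le Cj$ uniformly in $N$.

Take an interval of small length $\varrho$ around a point of $(0,i)$. The uniform probability measure on the bands inside it has logarithmic energy at most $\ln(1/\varrho)+C+C|\ln\delta_N|/(N\varrho)$. So for large $N$ the bands in this interval have capacity at least $c\varrho$. The same holds for the gaps, which fill most of it. Wiener's estimate for harmonic measure then gives $\im q_j\to0$ on $(0,i)$. Hence $q_j$ tends to the Faber polynomial, and $\omega$ converges locally uniformly for $|\lambda|,|\mu|>1$.

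Next we show that invariance and \eqref{det} determine all moments. Let $X$ be the tensor $\av{n(\lambda_1)\otimes\dots\otimes n(\lambda_r)}$, averaged over simultaneous rotations. Invariance under $D(\lambda_a)$ gives the linear equations
\begin{equation}\label{constr}
\sum_{b\ne a}\frac{\Pi_{ab}X}{\lambda_a-\lambda_b}=0,\qquad a=1,\dots,r,
\end{equation}
where $\Pi_{ab}$ replaces the factors $a$ and $b$ by their vector product, placed in slot $b$.

Rotation-invariant tensors have a basis labelled by the total spins $J_a$ of the first $a$ factors, with $J_0=J_r=0$. In the limit $\lambda_1\ll\dots\ll\lambda_r$, equation $a$ becomes $\sum_{b<a}\Pi_{ab}X=0$. This contracts factor $a$ with the angular momentum of the preceding factors, and so it forces all components with $J_a=J_{a-1}$ to vanish. The remaining labels are Dyck paths. The rank of \eqref{constr} at generic $\lambda_a$ is at least its rank in this limit. Thus \eqref{constr} has generically no nonzero solution for odd $r$. For $r=2m$ it has at most $\mathsf C_m$ independent solutions, where $\mathsf C_m$ is the Catalan number.

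For each splitting of $\lambda_1,\dots,\lambda_{2m}$ into two halves, the left side of \eqref{det} is a linear functional of $X$. To see that these functionals separate the solutions, replace the denominators $\lambda$ in \eqref{SDE} by $\lambda-c_s$, with $c_s$ real and piecewise constant. The derivations of \eqref{key}, \eqref{det}, \eqref{omega} and \eqref{constr} are unchanged, with $p$ the initial point of the characteristic. With $2m$ distinct values $c_i$ held for short times $s_i$,
\[
z_a\equiv p(\lambda_a)=\lambda_a+\sum_i\frac{s_i}{2(\lambda_a-c_i)}+\dots
\]
The Cauchy matrix is invertible, so the points $(z_a)$ fill an open set.

On these solutions our functionals equal $\det[(z_a-z_b)^{-2}]$, up to a common factor. The minors of a generic symmetric $2m\times2m$ matrix with complementary row and column sets span the irreducible representation of shape $(2^m)$ of the symmetric group, of dimension $\mathsf C_m$~\cite{Weyman}. Substituting the entries $(z_a-z_b)^{-2}$ is a nonzero equivariant map, hence it is injective. So the functionals have rank at least $\mathsf C_m$ on a space of dimension at most $\mathsf C_m$, and they separate it.

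It follows that $X$ is a linear combination of determinants of $\omega$, with universal coefficients rational in the $\lambda_a$. It therefore converges as $N\to\infty$, first away from the poles of the coefficients, and then for all $1<|\lambda_a|\le\infty$ by the maximum principle. Setting some $\lambda_a=\infty$, where $n=e_3$, and using invariance under $D_0$, we recover all moments of $n$.

Since $|n|=1$ for real $\lambda$, these moments determine the law. The bound on $\av{n(\lambda)\cdot n(\bar\lambda)}$ gives tightness among holomorphic functions. The field $\psi(x,t)$ depends continuously on $n$, through \eqref{RH} with the frame $G=(1-4\hat n\hat e_3)/\sqrt{2+2n\cdot e_3}$. Hence $\psi$ converges in law, locally uniformly in $(x,t)$. Its single-point moments converge too, so its correlation functions converge.

\medskip

We turn to statement (i). We first show that for fixed $\alpha$ and $\Lambda$, uniformly in $|x|\ge1$ and $1\le s\le2$,
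\begin{equation}\label{momV}
\av{\|V_j\|^\alpha}^{1/\alpha}\le C\,\Lambda^{-j}|x|^{j/2}\qquad\text{for all }j .
\end{equation}
By \eqref{RH},
\begin{equation}\label{UG}
U=(G\circ T_x)\,e^{-ipx\sigma_3}\,G^{-1},\qquad |\im p|\le|\lambda|^2 .
\end{equation}
Rescaling $s-u$ by $|\lambda|^2$ shows that the integral in \eqref{momG} is at most $C\ln(2/|\cos\arg\lambda|)$, whatever $|\lambda|$ is. On the circle $|\lambda|=2\Lambda|x|^{-1/2}$, the subharmonic function $\ln\av{\|U\|^\alpha}$ is thus bounded by an integrable function of the angle that does not depend on $x$. Poisson's formula bounds it on the circle of half the radius, and Cauchy's formula gives \eqref{momV}.

Consider square-integrable random vectors $A$ that depend on $(B_u)_{u\le1}$. On them acts the unitary group
\begin{equation}
\mathcal R_xA=R_1(x)^{-1}(A\circ T_x).
\end{equation}
We claim that {\it this group has no nonzero invariant vector}.

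Suppose that $A$ is one. We may take it real. Since $|A|$ is invariant under $T_x$, we may also assume that $|A|=\chi$ is the indicator of an event of positive probability. Brownian scaling turns $A$ into vectors $A^{(s)}$ with $A^{(s)}\circ T_x=R_s(x)A^{(s)}$, and $A^{(s)}\to A$ in $L^2$ as $s\to1$. Therefore
\[
\|(R_s(x)-R_1(x))A\|_{L^2}\le2\|A^{(s)}-A\|_{L^2}\to0\qquad\text{uniformly in }x .
\]
Put $s=1+\tau/x$ with $0\le\tau\le1$, let $x\to\infty$, and define
\[
Y_0=(R_s(x)-R_1(x))A,\qquad Y_j=\chi\,x^{-j/2}V_j\quad(j\ge1).
\]
By \eqref{dV} and \eqref{momV} these are It\^o processes in $\tau$, whose values and coefficients have all moments bounded uniformly in $x$.

If such a process $Y$ tends to zero in mean square over $\tau$ and the randomness, then so does its diffusion coefficient. This follows from It\^o's formula for $\tau(1-\tau)|Y|^2$. We know that $Y_0\to0$. Since
\[
\sum_a|(e_a\times\gamma)\times A|^2=|\gamma|^2|A|^2+(\gamma\cdot A)^2,
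\]
we get $Y_1\to0$. If $Y_1,\dots,Y_j\to0$, then \eqref{dV} gives $[\hat e_a,Y_{j+1}]\to0$ for each $a$, and $\det V=1$ gives $\mathrm{tr}\,Y_{j+1}\to0$. So every $Y_j$ tends to zero. By \eqref{momV}, $\chi\,[V(\zeta/\sqrt x)-1]\to0$ for each complex $\zeta$.

On the other hand, \eqref{UG} gives
\[
\|V\|=\|U\|\ge e^{x|\im p|}/(\|G\circ T_x\|\,\|G\|).
\]
For $\arg\zeta=\pi/4$ the exponent tends to $|\zeta|^2/2$, while the denominator has moments bounded independently of $\zeta$ and $x$. For large $|\zeta|$ this is a contradiction, and the claim is proved.

Every square-integrable observable of zero mean has a unique representation $\int A_s\cdot dB_s$. By \eqref{key}, composition with $T_x$ replaces $A_s$ by $R_s(x)^{-1}(A_s\circ T_x)$. By scaling, $T_x$ is therefore unitarily equivalent to the direct integral over $s$ of the groups $\mathcal R_{\sqrt s\,x}$. The spectral measures of $\mathcal R$ have no atom at zero, and an average over dilations of such a measure is absolutely continuous. (This is the mechanism of Mautner's lemma~\cite{Mautner}.) Hence $T_x$ has absolutely continuous spectrum on observables of zero mean, and it is mixing by the Riemann--Lebesgue lemma.

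The same proof applies to the flow with $h=2tp^2$, with $\im p^2$ in place of $\im p$ and $st$ in place of $\sqrt s\,x$. At $s=1$ this flow differs from \eqref{NLS} by a uniform rotation of the phase, which only shifts the spectrum in each phase harmonic. So the gas is also mixing in time.

Let $\nu_+$ and $\nu_3$ be the spectral measures, with respect to $\mathcal R$, of the constant vectors $(e_1-ie_2)/\sqrt2$ and $e_3$. They are probability measures, and they are even because of the symmetry $\psi(x)\to\bar\psi(x)$. By \eqref{key}, $g^{(1)}(x)=\int_0^1ds\int e^{i\kappa\sqrt s\,x}\nu_+(d\kappa)$. The covariance of $W$ has the same form with $\nu_3/2$. With \eqref{psiW} this gives, for $k>0$,
\begin{equation}\label{Snu}
S(k)=2k\int_{\kappa>k}\frac{\nu_+(d\kappa)}{\kappa^2},\qquad
\frac{S_I(k)}{k^2}=k\int_{\kappa>k}\frac{\nu_3(d\kappa)}{\kappa^2}.
\end{equation}
The second function is the spectrum of $W$, which is Gaussian with variance $1/2$. This gives the sum rule. Finally, $\int_0^L(|\psi|^2-1)dx=W(L)-W(0)$, and the two terms become independent by mixing. This proves (i).

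\medskip

We now prove (ii). That high frequencies are controlled by rare complex singularities close to the real axis is an idea of Frisch and Morf~\cite{FM}. Here the most probable way of creating such a singularity can be found exactly.

Let $G$ be holomorphic for $|\lambda|>1$. Denote by $\hat{\mathcal B}(x;G)$ the coefficient of $1/\lambda$ in $G^{2x\lambda}$, now for complex $x$. Then $B_s\circ T_x=\mathcal B(x;G_s)-sxe_3$. The Toeplitz operator of problem \eqref{RH} is invertible up to a compact term, entire in $x$, continuous in $G$, and invertible at $x=0$. So solvability is an open condition. By the analytic Fredholm theorem, on any disc in $x$ and for $G$ near a given matrix, $\mathcal B$ is a ratio of holomorphic functions that depend continuously on $G$.

Let $b(u)$, $0\le u\le\ell$, be a path in $\mathbb R^3$ parametrized by arc length. Let $G_b$ be the value at $u=\ell$ of the solution of $\partial_uG=\lambda^{-1}\hat b'G$ with $G|_{u=0}=1$. We need the following extremal property: {\it for $G=G_b$, problem \eqref{RH} with $h=2x\lambda$ is solvable in the whole disc $|x|<\xi_*/\ell$. For the straight path $b=ue_1$, both $\psi$ and $W$ have a pole on the boundary of this disc.}

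Wherever \eqref{RH} is solvable, the Liouville argument used for \eqref{dU} gives the first of the equations
\begin{equation}\label{Goursat}
\partial_u\mathcal B=R\,b',\qquad \partial_x(Rv)=2(\mathcal B\times e_3)\times Rv,
\end{equation}
and the second is the equation for $U$ at $\lambda=0$. Here $\mathcal B=0$ at $u=0$, $R=1$ at $x=0$, and $R\in SO(3,\mathbb C)$. Put $x=ye^{i\theta}$ and $\varphi=\ln\|R\|\ge0$. The Hermitian part of the map $v\mapsto a\times v$ has norm $|\im a|$. Hence $\partial_y\varphi\le2|\im(e^{i\theta}\mathcal B)|$.

By polar decomposition, $R$ is a real rotation times a rotation through the imaginary angle $i\varphi$ about a real axis. The singular values of $\im(e^{i\theta}R)$ are therefore $|\sin\theta|$ and $(\sin^2\theta\cosh^2\varphi+\cos^2\theta\sinh^2\varphi)^{1/2}$. Both are at most $\cosh\varphi$, and so
\[
\varphi(y,u)\le2\int_0^y\!\!\int_0^u\cosh\varphi\;du'dy' .
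\]
By \eqref{PIII}, $F(yu)$ satisfies this relation with equality. Gronwall's lemma gives $\varphi\le F(yu)$. As long as $y\ell<\xi_*$, the quantities $R$ and $\mathcal B$, and with them the transfer matrix $U$, stay bounded. Solvability is then both open and closed in $y$, which proves the first assertion.

For $b=ue_1$, Eqs.~\eqref{Goursat} are solved by the rotation about $e_2$ through the angle $iF(ixu)$. This gives $\psi=\frac\ell2F'(i\ell x)$ and $W_x=\psi^2$, so both have a pole at $x=-i\xi_*/\ell$. This solution, generated by $G=e^{\ell\hat e_1/\lambda}$, is the rogue wave of infinite order~\cite{RW}.

Let $a_j(s)$ be the $j$-th Taylor coefficient at $x=0$ of $\psi$, or of $W$, at parameter $s$. Let $m_{2j}$ be the moment of order $2j$ of the corresponding spectrum, $S$ or $S_I/k^2$. By scaling,
\begin{equation}\label{scal}
m_{2j}=(j!)^2\av{|a_j(1)|^2}=(j!)^2j^{\,j+1}\av{|a_j(1/j)|^2}.
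\end{equation}

The matrices $G_{1/j}$, as holomorphic functions on $|\lambda|>1$, obey a large deviation principle with speed $j$ and good rate function
\[
\mathcal I(G)=\min\{\ell^2:\ G=G_b\text{ for a path $b$ of length }\ell\}.
\]
For the values at finitely many real points this is the Freidlin--Wentzell theorem for \eqref{SDE}, because the least action $\int_0^1|\dot b|^2$ of a curve of length $\ell$ is $\ell^2$. The bound \eqref{momG} with $\alpha=j$, together with Montel's theorem, gives exponential tightness. The principle then passes to the whole function by the Dawson--G\"artner theorem and the inverse contraction principle~\cite{DZ}.

For the upper bound on \eqref{scal} we start with a crude estimate. Let $H=\max_{|\lambda|=2}\|G\|$. On the circle $|\lambda|=CH$ and for $|x|\le c/H$, the matrix $Ge^{-2x\lambda\hat e_3}$ is close to $1$, so \eqref{RH} is solved by a Neumann series. Hence $|a_j|\le(CH)^{j+1}$, and \eqref{momG} gives $\av{|a_j(1/j)|^4}\le C^j$.

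Now fix $\eta>0$. By the extremal property and Cauchy's formula, the compact set $\{\mathcal I\le\ell^2\}$ has a neighbourhood in which $|a_j|\le C[(\ell+\eta)/\xi_*]^j$. The complement of this neighbourhood has probability at most $e^{-j\ell^2+o(j)}$. Use this for $\ell=\eta,2\eta,\dots$ up to a large value, and bound the rest by the crude estimate and the Schwarz inequality. Letting $\eta\to0$, we get
\begin{equation}\label{upper}
\av{|a_j(1/j)|^2}\le e^{o(j)}\max_\ell\big(\ell^2e^{-\ell^2}/\xi_*^2\big)^j=(e\xi_*^2)^{-j}e^{o(j)} .
\end{equation}

For the lower bound, note that each neighbourhood of $G_*=e^{\hat e_1/\lambda}$ has probability at least $e^{-j+o(j)}$. We show that in a small enough neighbourhood, for some fixed $d$ and all large $j$,
\begin{equation}\label{lower}
\max_{0\le i\le d}|a_{j-i}|\ge c\,(\xi_*+\eta)^{-j}.
\end{equation}
Write $\psi$, or $W$, as a ratio of holomorphic functions on a disc of radius larger than $\xi_*+\eta$. Multiply it by the monic polynomial that removes the zeros of the denominator away from $-i\xi_*$. The product is a uniformly bounded holomorphic function plus a principal part with poles near $-i\xi_*$. The Taylor coefficients of the first term are negligible in \eqref{lower}.

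The principal part has bounded degree, is continuous in $G$, and is nonzero at $G_*$. Its Taylor coefficients obey a linear recurrence. Run backwards, the recurrence has a matrix whose eigenvalues lie near $-i\xi_*$, so its $j$-th power has norm at most $C(\xi_*+\eta)^j$. Since the vector of initial coefficients is bounded away from zero, \eqref{lower} follows.

Combining \eqref{scal}--\eqref{lower} with $m_{2j}\ge m_{2(j-i)}-1$, we obtain
\begin{equation}\label{moments}
m_{2j}=(j/e)^{3j}\,\xi_*^{-2j}\,e^{o(j)} .
\end{equation}
Regard $Z=3(\xi_*|k|)^{2/3}$ as a random variable distributed according to the normalized spectrum. Then \eqref{moments} says that $\av{Z^{3j}}=(3j/e)^{3j}e^{o(j)}$. Markov's inequality gives $\mathbb P(Z>z)\le e^{-z+o(z)}$. By this bound, the values $|Z-3j|>\eta j$ contribute an exponentially small fraction of $\av{Z^{3j}}$. This forces the reverse inequality $\mathbb P(Z>z)\ge e^{-z+o(z)}$.

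Finally, $S/k$ and $S_I/k^3$ are nonincreasing by \eqref{Snu}. The asymptotics of the integrated tails therefore holds for the spectra themselves. This proves \eqref{UV}.

\medskip

It remains to prove (iii). We construct an observable that varies slowly in $x$ and has a computable mean. Take $0<\lambda\le1$, $\epsilon=\lambda^2$, $s=1$, and set
\begin{equation}
M=G(\lambda)\,E\,G(-\lambda)^{-1},
\end{equation}
where $E$ is the matrix unit $E_{12}$ or $E_{11}$. Since $p(-\lambda)=-p(\lambda)$, Eq.~\eqref{UG} gives
\[
U_0^{-1}(M\circ T_x)U_0=e^{i\kappa_0x}\,V(\lambda)\,M\,V(-\lambda)^{-1},
\]
with $\kappa_0=0$ for $E_{12}$ and $\kappa_0=2p=2+O(\epsilon)$ for $E_{11}$.

The matrices $V(\pm\lambda)$ are unitary, and $\av{\|V(\pm\lambda)-1\|^2}\le C\epsilon|x|$. For $|x|\ge1$ this follows from \eqref{momV} and unitarity, and for $|x|\le1$ from $\|V-1\|\le\lambda|x|$. Let $\rho$ be the spectral measure, with respect to $\mathcal R$, of the traceless part of $M$. Then
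\[
\int|e^{i(\kappa-\kappa_0)x}-1|^2\rho(d\kappa)\le C\epsilon|x| .
\]
Averaging over $0\le x\le1/y$ gives $\rho(|\kappa-\kappa_0|>y)\le C\epsilon/y$. Hence
\begin{equation}\label{slow}
\int(1+|\kappa-\kappa_0|/\epsilon)^{3/4}\rho(d\kappa)\le C .
\end{equation}

Along the characteristics $\pm\lambda_u$, Eq.~\eqref{SDE} gives $dM=\lambda_u^{-1}(\circ\, d\hat B\,M+M\circ d\hat B)$. The It\^o drift is
\[
-\frac1{8\lambda_u^2}\Big(3M+\sum_a\sigma_aM\sigma_a\Big).
\]
On traceless matrices it acts as multiplication by $-1/(4\lambda_u^2)$. Since $\int_0^1\lambda_u^{-2}du=\ln(p^2/\lambda^2)$, the traceless part of $\av M$ is exactly $(\lambda/p)^{1/2}$ times that of $E$.

This mean is the scalar product of $M$ with a constant vector. The Schwarz inequality in the spectral representation, with \eqref{slow}, therefore yields
\begin{equation}\label{nuIR}
\int\frac{\nu_+(d\kappa)}{(1+|\kappa|/\epsilon)^{3/4}}\ge c\,\epsilon^{1/2},\qquad
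\int\frac{\nu_3(d\kappa)}{(1+|\kappa-2|/\epsilon)^{3/4}}\ge c\,\epsilon^{1/2}.
\end{equation}
The spectrum $S$ is the law of $k=\kappa\sqrt s$, with $\kappa$ drawn from $\nu_+$ and $s$ uniform on $[0,1]$. As $|k|\le|\kappa|$, the first inequality implies \eqref{IR}.

If $S$ were $o(|k|^{-1/2})$ at zero, the left side of \eqref{IR} would be $o(\epsilon^{1/2})$. The same would be true if $S$ were square integrable, because $\epsilon^{-1/2}(1+|k|/\epsilon)^{-3/4}$ tends weakly to zero in $L^2$. If $S_I$ were H\"older continuous of order $a\in(1/2,3/4)$ at $k=2$, then \eqref{Snu} would give $\nu_3(|\kappa-2|<y)\le Cy^a$. The second integral in \eqref{nuIR} would then be $O(\epsilon^a)$, a contradiction. Decay of $g^{(2)}-1$ with a power above $3/2$ would imply such H\"older continuity. This proves (iii).

\medskip

We have shown that the two ends of the Fourier spectrum of the Weyl gas have different origins. The tail comes from rare events. A rogue wave of amplitude $\ell$ has probability about $e^{-\ell^2}$ and a pole at distance $\xi_*/\ell$ from the real axis, and maximizing $e^{-\ell^2-2\xi_*|k|/\ell}$ over $\ell$ reproduces \eqref{UV}. An exponential fit such as that of~\cite{AZ} can therefore describe the gas only over a finite range of $k$. It also follows that $g^{(1)}$ is not analytic at $x=0$, although every realization of the field is analytic.

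The lower bound on the quasi-condensate peak and the singularity at the edge of the MI band both come from the point $\lambda=0$, where the soliton spectrum meets the real axis. In spite of this long-range coherence the gas is mixing, so ensemble averages may be replaced by averages over space or time.

Two limitations should be stated. First, (iii) is a one-sided bound. We expect $1/2$ to be the exact exponent, but we have not proved a matching upper bound, so the value $2/3$ fitted in~\cite{AZ} is not excluded. Second, the results concern the gas defined by the finite-gap limit \eqref{bands}. We have not proved that the noisy plane wave, or the particular $N$-soliton ensemble of~\cite{Gelash}, converges to this state. For that identification we rely on the evidence of~\cite{Gelash,ET}.

\end{document}
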